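\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathscr X}
\newcommand{\R}{\mathbb R}
\newcommand{\finCard}{\mathbf{finCard}}
\newcommand{\cmon}{\mathbf{cmon}}
\newcommand{\s}{\mathbin{;}}

\title{A closed formula for the cosimplicial structure\\
of sector forms in tangent categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sector forms are the multilinear maps on the iterated tangent bundles of an
object. Cruttwell and Lucyshyn-Wright proved, using generators and relations
for the category of finite cardinals, that in every Cartesian tangent category
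they constitute a symmetric cosimplicial commutative monoid.

We give a short proof of this theorem under the same hypotheses. One formula
defines the action of every function between finite cardinals. The formula
applies to all maps on an iterated tangent bundle, multilinear or not, and it
respects composition. Identity functions act as idempotents, and the images of
these idempotents are exactly the sector forms.
\end{abstract}

\tableofcontents

\section{Introduction}

A tangent category \cite{Ros,CC14} is a category with an endofunctor $T$ that
behaves like the tangent bundle functor on smooth manifolds. Its objects need
not have charts, so the local definition of the exterior derivative is not
available. Cruttwell and Lucyshyn-Wright \cite{CLW} overcame this by working
with \emph{sector forms}, the multilinear maps $T^nM\to E$, which White
\cite{White} had introduced for manifolds. Their main theorem says that sector
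forms make up a functor on the category $\finCard$ of finite cardinals. The
exterior derivative and the de Rham complex are then obtained formally. More
recently, Blohmann \cite{Blo} has built a Cartan calculus on the alternating
forms, assuming a scalar multiplication by a ring object. For the cosimplicial
theorem itself, the only earlier proof known to us is the original one.

That proof starts from Lafont's presentation of finite surjections \cite{Laf}
and the Barr--Grandis presentation of $\finCard$ \cite{Barr,Gra}. From these it
derives two further presentations, the second by checking eight families of
relations \cite[\S\S5--6]{CLW}. Three separate case analyses then show that the
three kinds of generator preserve multilinearity, and the relations are
verified last \cite[\S7]{CLW}.

Here we define the whole functor at once. Surjections $s$ act on maps
$\phi:T^nM\to E$ by operators $s_*$ built from the vertical lift and the
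canonical flip, and each $\phi$ has a derivative $D\phi:T^{n+1}M\to E$. Now
every function $f:n\to m$ factors canonically as an inclusion followed by a
surjection,
\[
n\hookrightarrow m+n\xrightarrow{\;[1_m,f]\;}m .
\]
We therefore differentiate $m$ times and apply the surjection:
\[
\Psi_f\phi=[1_m,f]_*\,D^m\phi .
\]
These are more derivatives than seem necessary; even the identity of $n$ uses
$n$ of them. The surplus is what shortens the proof. No choices enter the
definition, so there are no cosimplicial relations to check. Also, each
variable of the result has been differentiated, so the result is multilinear
whatever $\phi$ was. Preservation of composites and multilinearity both follow
from two one-line identities (Lemma \ref{lem:rules}).

Several ingredients are borrowed. The indexing of composites of lifts and flips
by surjections, including its use in the definition of a sector form, comes
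from \cite{CLW}. The coherence theorem behind it is due to Lafont \cite{Laf};
see also \cite{Bur,Gra}. We include the usual normal form proof (compare
\cite{Lack}). Linearizing a map by differentiating at zero is familiar in
Cartesian differential categories \cite{BCS,CL}, and $\Psi_{1_n}$ is an
analogue of that operation in $n$ variables. Obtaining a functor from a
composition-preserving assignment by splitting idempotents is also a standard
device \cite{Hay}. Our contribution is the formula for $\Psi_f$ and the proof
that it affords. The only results we assume are the Moore presentation of the
symmetric groups and the basic identities for differential objects from
\cite{CC18}, both of which the original proof also assumes.

Section \ref{sec:background} fixes notation and lists these identities. Section
\ref{sec:overview} states the theorem and illustrates the formula on manifolds.
Section \ref{sec:surj} treats surjections and the derivative, Section
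\ref{sec:proof} proves the theorem, and Section \ref{sec:concl} notes some
consequences.

\section{Background on tangent structure and differential objects}
\label{sec:background}

\subsection{Notation}

As in \cite{CLW}, $f\s g$ means first $f$ and then $g$. Functors, and operators
on forms, stand to the left of their arguments and are composed by
juxtaposition.

The objects of $\finCard$ are the sets $n=\{1,\dots,n\}$ for $n\geqslant0$, and
its morphisms are all functions. The ordinal sum $k+n$ is a coproduct, and
$[u,f]:k+n\to m$ denotes the map with components $u$ and $f$. We regard an
element $j\in n$ as a map $j:1\to n$. We write $\varepsilon_i:n+1\to n$ for the
monotone surjection identifying $i$ and $i+1$, $\sigma_i:n\to n$ for the
transposition of $i$ and $i+1$, and $\delta_i:n\to n+1$ for the monotone
injection omitting $i$. An (augmented) \textbf{symmetric cosimplicial
commutative monoid} is a functor from $\finCard$ to the category $\cmon$ of
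commutative monoids.

\subsection{Tangent structure}

Let $\X$ be a \textbf{Cartesian tangent category} \cite{CC14,CC18}. We need only
the following part of the definition. The category $\X$ has finite products,
the functor $T:\X\to\X$ preserves them, and there are natural transformations
$p:T\to I$, $0:I\to T$, $\ell:T\to T^2$ (the \emph{lift}) and $c:T^2\to T^2$
(the \emph{flip}) with
\begin{gather}
c\s c=1,\qquad Tc\s cT\s Tc=cT\s Tc\s cT,\label{eq:flip}\\
\ell\s T\ell=\ell\s\ell T,\qquad \ell\s c=\ell,\qquad
c\s T\ell=\ell T\s Tc\s cT,\label{eq:lift}
\end{gather}
as well as $c\s pT=Tp$ and $\ell\s Tp=p\s0$. Since $\ell=\ell\s c$, the last two
equations give
\begin{equation}\label{eq:vertical}
\ell\s pT=p\s 0 .
\end{equation}

\subsection{Differential objects}

Let $E$ be a \textbf{differential object} of $\X$, with lift $\lambda:E\to TE$.
We use the following facts \cite[Definition 3.1, Propositions 3.4 and
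3.6]{CC18}. The object $E$ is a commutative monoid, and hence so are $TE$ and
each set $\X(X,E)$; we write $\mathbf 0$ for the zero of the latter. There is a
monoid homomorphism $\hat p:TE\to E$ such that $\hat p$ and $p_E$ exhibit $TE$
as a product $E\times E$, and
\begin{gather}
\lambda\s\hat p=1_E,\qquad \lambda\s p_E=\mathbf 0,\qquad
0_E\s\hat p=\mathbf 0,\label{eq:E1}\\
\ell_E\s T\hat p\s\hat p=\hat p,\qquad
c_E\s T\hat p\s\hat p=T\hat p\s\hat p.\label{eq:E2}
\end{gather}
One calls $E$ \textbf{subtractive} if it is an abelian group.

\section{Statement of the theorem, with an example}\label{sec:overview}

Fix an object $M$ of $\X$. Consider the transformations
\[
\ell_i=T^{i-1}\ell\,T^{n-i}:T^n\to T^{n+1},\qquad
c_i=T^{i-1}c\,T^{n-i-1}:T^n\to T^n,
\]
and put $c_{(j)}=c_{j-1}\s\cdots\s c_1$ and
$a_j=\ell_j\s c_{(j)}:T^n\to T^{n+1}$. The same symbols will denote their
components at $M$.

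\begin{definition}[{\cite[Definition 3.2]{CLW}}]
A map $\omega:T^nM\to E$ is a \textbf{sector $n$-form} if
$a_j\s T\omega=\omega\s\lambda$ for all $j\in n$. We write $\Psi_n(M)$ for the
set of such maps.
\end{definition}

The following combines Theorem 7.7 and Corollaries 7.9 and 7.10 of \cite{CLW}.

\begin{theorem}[Cruttwell and Lucyshyn-Wright]\label{thm:main}
Each $\Psi_n(M)$ is a submonoid of $\X(T^nM,E)$, and there is a unique functor
\[
\Psi(M):\finCard\to\cmon,\qquad n\mapsto\Psi_n(M),
\]
under which $\varepsilon_i$, $\sigma_i$ and $\delta_i$ act respectively by
\[
\omega\mapsto\ell_i\s\omega,\qquad
\omega\mapsto c_i\s\omega,\qquad
\omega\mapsto c_{(i)}\s T\omega\s\hat p .
\]
Precomposition makes $M\mapsto\Psi(M)$ a functor
$\X^{\mathrm{op}}\to[\finCard,\cmon]$. If $E$ is subtractive, each $\Psi_n(M)$
is an abelian group.
\end{theorem}

The next example explains the formula for $\Psi_f$. It is not used in the proof.

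\begin{example}
Take smooth manifolds, with $E=\R$. A point of $T^mM$ is the class $[\gamma]$
of a germ at $0$ of a map $\gamma:\R^m\to M$. The flip exchanges two variables
of $\gamma$, and the lift substitutes a product of two variables for one. A
surjection $f:n\to m$ thus gives a map $T^mM\to T^nM$, which substitutes
$x^f_r=\prod_{f(i)=r}x_i$ for the $r$th variable. This fails for a general $f$,
because an empty product does not vanish at the origin. Our formula repairs it
by putting an extra factor $t_r$ into every product and differentiating that
factor away:
\[
(\Psi_f\phi)[\gamma]=
\frac{\partial^m}{\partial t_1\cdots\partial t_m}\Big|_{t=0}\,
\phi\bigl[x\mapsto\gamma(t_1x^f_1,\dots,t_mx^f_m)\bigr].
\]
For $M=\R$, $f=1_2$ and $\gamma=y+v_1x_1+v_2x_2+wx_1x_2$, this reads
\[
\frac{\partial^2}{\partial t_1\partial t_2}\Big|_{t=0}
\phi(y,t_1v_1,t_2v_2,t_1t_2w)
=\phi_{v_1v_2}(y,0,0,0)\,v_1v_2+\phi_w(y,0,0,0)\,w .
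\]
So an arbitrary smooth $\phi$ is sent to a map $g(y)v_1v_2+h(y)w$, which is the
general sector $2$-form on $\R$ described in \cite[\S3]{CLW}.
\end{example}

\section{Surjections and the derivative}\label{sec:surj}

\subsection{Words in the lift and the flip}

A \textbf{word} $W:T^m\to T^n$ is a composable string of transformations
$\ell_i$ and $c_i$, possibly empty. Its \textbf{shape} is the surjection
$|W|:n\to m$ defined by $|\ell_i|=\varepsilon_i$, $|c_i|=\sigma_i$ and
$|W\s W'|=|W'|\s|W|$.

\begin{proposition}[Lafont]\label{prop:coherence}
Every surjection is the shape of a word, and words of equal shape have equal
composites.
\end{proposition}

\begin{proof}
A surjection is a permutation followed by a monotone surjection, so it is a
composite of maps $\sigma_i$ and $\varepsilon_i$. This proves the first claim.

For the second, note that the equations \eqref{eq:flip} and \eqref{eq:lift},
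and the naturality equations between words, all preserve shape. By
\eqref{eq:flip} and naturality, the $c_i$ are involutions satisfying the braid
relation, and $c_i$ commutes with $c_j$ when $|i-j|>1$. These relations present
the symmetric group \cite{Moore}, so a composite of flips is determined by its
shape. By coassociativity of $\ell$, all composites of lifts from $T$ to $T^k$
have a common value $\ell^{(k)}$. Hence a composite of lifts with domain $T^m$
is the horizontal composite $\ell^{(k_1)}\cdots\ell^{(k_m)}$, where
$k_1,\dots,k_m$ are the sizes of the fibres of its shape.

The last equation of \eqref{eq:lift} and $c\s c=1$ give
\[
c_i\s\ell_{i+1}=\ell_i\s c_{i+1}\s c_i,\qquad
c_i\s\ell_i=\ell_{i+1}\s c_i\s c_{i+1},
\]
and any other lift moves past $c_i$ by naturality. Moving the lifts to the left
one at a time, we bring any word to the form $L\s P$, with $L$ made of lifts
and $P$ of flips. The fibre sizes of the word's shape determine $L$.

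Suppose then that $L\s P$ and $L\s P'$ have the same shape, and put
$Q=P'\s P^{-1}$. The permutation $|Q|$ preserves each fibre of $|L|$. These
fibres are intervals, so $Q$ is a composite of flips $c_i$ with $i$ and $i+1$
in a common fibre. For such an $i$ we can write $L=L'\s\ell_i$, and then
$L\s c_i=L$ because $\ell\s c=\ell$. Thus $L\s Q=L$, that is, $L\s P'=L\s P$.
\end{proof}

The shape of $c_{(j)}:T^{n+1}\to T^{n+1}$ is
$\sigma_1\s\cdots\s\sigma_{j-1}$, which sends $1$ to $j$ and keeps the other
elements in order. Hence
\begin{equation}\label{eq:shapes}
|c_{(j)}|=[j,\delta_j],\qquad |a_j|=[j,\delta_j]\s\varepsilon_j=[j,1_n].
\end{equation}

\subsection{Two operators}

\begin{definition}
Let $F_n=\X(T^nM,E)$. For a surjection $s:n\to m$, define
\[
s_*:F_n\to F_m,\quad s_*\phi=W_M\s\phi,
\qquad\text{and}\qquad
D:F_n\to F_{1+n},\quad D\phi=T\phi\s\hat p,
\]
where $W$ is any word of shape $s$.
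\end{definition}

By Proposition \ref{prop:coherence}, $s_*$ is well defined and
$(s\s t)_*=t_*s_*$. Both operators are monoid homomorphisms: $s_*$ because it
is a precomposition, and $D$ because $T$ preserves finite products and $\hat p$
is a homomorphism.

\begin{lemma}\label{lem:D}
Let $\phi\in F_n$.
\begin{enumerate}[{\rm(i)}]
\item $Ds_*\phi=(1_1+s)_*D\phi$ for every surjection $s:n\to m$.
\item $(s+1_n)_*D^m\phi=D^k\phi$ for every surjection $s:m\to k$.
\item $\phi$ is a sector form if and only if $[j,1_n]_*D\phi=\phi$ for all
$j\in n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $D(W_M\s\phi)=TW_M\s D\phi$, and $|TW|=1_1+|W|$.

(ii) Since $DD\psi=T^2\psi\s T\hat p\s\hat p$, the naturality of $\ell$ and $c$
and the equations \eqref{eq:E2} give
\begin{equation}\label{eq:DD}
(\varepsilon_1)_*DD\psi=D\psi,\qquad(\sigma_1)_*DD\psi=DD\psi .
\end{equation}
For $1\leqslant i<m$, take $\psi=D^{m-i-1}\phi$, apply $D^{i-1}$ and use (i).
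This gives (ii) for $s=\varepsilon_i$ and $s=\sigma_i$, and hence for all their
composites.

(iii) Put $X=T^nM$ and $a=a_j:X\to TX$. Since $TE$ is a product,
\eqref{eq:E1} shows that $a\s T\phi=\phi\s\lambda$ is equivalent to the pair of
equations
\[
a\s D\phi=\phi,\qquad a\s p_X\s\phi=\mathbf 0 .
\]
By \eqref{eq:shapes} the first is the stated condition, so we need only show
that it implies the second. The words $a_j\s Ta_j$ and $a_j\s\ell_1$ both have
shape $[j,j,1_n]$, so $a\s Ta=a\s\ell_X$. By the naturality of $p$ and
\eqref{eq:vertical},
\[
a\s p_X\s a=a\s Ta\s p_{TX}=a\s\ell_X\s p_{TX}=a\s p_X\s0_X .
\]
Also $0_X\s D\phi=\phi\s0_E\s\hat p=\mathbf 0$. So if $\phi=a\s D\phi$, then
$a\s p_X\s\phi=a\s p_X\s0_X\s D\phi=\mathbf 0$.
\end{proof}

\section{The action of finite cardinals on sector forms}\label{sec:proof}

\begin{definition}
For any function $f:n\to m$, the map $[1_m,f]:m+n\to m$ is surjective, and we
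define a homomorphism
\[
\Psi_f=[1_m,f]_*\,D^m\;:\;F_n\to F_m .
\]
\end{definition}

\begin{lemma}\label{lem:rules}
For every function $f:n\to m$ and every surjection $s:m\to k$,
\[
D\,\Psi_f=\Psi_{f;\delta_1}\qquad\text{and}\qquad s_*\Psi_f=\Psi_{f;s}.
\]
\end{lemma}

\begin{proof}
Parts (i) and (ii) of Lemma \ref{lem:D} give, respectively,
\begin{align*}
D\,[1_m,f]_*D^m&=(1_1+[1_m,f])_*D^{1+m}=[1_{1+m},\,f\s\delta_1]_*D^{1+m},\\
s_*[1_m,f]_*D^m&=[1_k,\,f\s s]_*(s+1_n)_*D^m=[1_k,\,f\s s]_*D^k .
\end{align*}
The second line uses $[1_m,f]\s s=[s,\,f\s s]=(s+1_n)\s[1_k,\,f\s s]$.
\end{proof}

\begin{proposition}\label{prop:action}
Let $f:n\to m$ and $g:m\to k$ be functions.
\begin{enumerate}[{\rm(i)}]
\item $\Psi_g\Psi_f=\Psi_{f;g}$.
\item $\Psi_f\phi$ is a sector form for every $\phi\in F_n$.
\item $\Psi_{1_n}\omega=\omega$ for every sector $n$-form $\omega$.
\end{enumerate}
\end{proposition}

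\begin{proof}
(i) The second inclusion $\iota:m\to k+m$ is a composite of $k$ maps
$\delta_1$, and $\iota\s[1_k,g]=g$. So by Lemma \ref{lem:rules},
\[
\Psi_g\Psi_f=[1_k,g]_*D^k\Psi_f=[1_k,g]_*\Psi_{f;\iota}=\Psi_{f;g}.
\]

(ii) For $j\in m$ we have $\delta_1\s[j,1_m]=1_m$, so Lemma \ref{lem:rules}
gives $[j,1_m]_*D\,\Psi_f=\Psi_f$. Now apply Lemma \ref{lem:D}(iii).

(iii) We show that $[u,1_n]_*D^r\omega=\omega$ for every $u:r\to n$; the claim
is the case $u=1_n$. For $r=0$ there is nothing to prove. A map $1+r\to n$ has
the form $[j,u]$, and $[j,u,1_n]=(1_1+[u,1_n])\s[j,1_n]$. So by Lemma
\ref{lem:D}(i), induction on $r$, and Lemma \ref{lem:D}(iii),
\[
[j,u,1_n]_*D^{1+r}\omega=[j,1_n]_*D\,[u,1_n]_*D^r\omega
=[j,1_n]_*D\omega=\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:action}, $\Psi_n(M)$ is the image of the homomorphism
$\Psi_{1_n}$. It is therefore a submonoid of $F_n$, and a subgroup if $E$ is
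subtractive. The same proposition says that the $\Psi_f$ restrict to a functor
$n\mapsto\Psi_n(M)$.

For a sector form $\omega=\Psi_{1_n}\omega$, Lemma \ref{lem:rules} with $f=1_n$
gives
\[
\Psi_{\delta_1}\omega=D\omega,\qquad
\Psi_s\omega=s_*\omega\quad\text{for $s$ surjective}.
\]
So $\varepsilon_i$, $\sigma_i$ and $\delta_1$ act as stated, and by
\eqref{eq:shapes} so does $\delta_i=\delta_1\s[i,\delta_i]$. These maps
generate $\finCard$, since $f=\iota\s[1_m,f]$, and this gives uniqueness.
Finally, for $h:N\to M$ in $\X$, precomposition with the maps $T^nh$ commutes
with $D$ and with each $s_*$, hence with each $\Psi_f$. It therefore restricts
to a natural transformation $\Psi(M)\to\Psi(N)$, functorially in $h$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The functor constructed here is the one in \cite{CLW}. The complexes of sector
forms and singular forms derived from it there, and the comparison with the
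classical de Rham complex \cite[\S\S8--9]{CLW}, are thus unchanged, and we have
not reproved those applications. The argument also yields two further facts.

\begin{itemize}
\item The sector $n$-forms are a retract of the monoid of all maps $T^nM\to E$,
naturally in $M$. The retraction is $\Psi_{1_n}$, and it requires neither
negatives nor scalars.

\item The presentation by fundamental cofaces \cite[Theorem 6.1]{CLW}, on which
the original proof rests, follows from the same calculation. Its data are a
functor $s\mapsto s_*$ from finite surjections to any category, together with
morphisms $D$ satisfying
\[
Ds_*=(1_1+s)_*D,\qquad(\varepsilon_1)_*D=1,\qquad(\sigma_1)_*DD=DD .
\]
These imply \eqref{eq:DD}, and so parts (i) and (ii) of Lemma \ref{lem:D} hold.
If $\pi$ is a permutation of $n$ with $\pi(1)=j$, then
$[j,1_n]=(1_1+\pi^{-1})\s\varepsilon_1\s\pi$, whence $[j,1_n]_*D=1$. The
equations of Section \ref{sec:proof} now show that $f\mapsto\Psi_f$ is the
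unique extension to $\finCard$ that sends $\delta_1$ to $D$.
\end{itemize}

\end{document}
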